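\documentclass[a4paper,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,longtable,array,indentfirst,geometry,hyperref}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\conv}{conv}
\newcommand{\XX}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\title{Small toric degenerations and the rhombic dodecahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

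\begin{abstract}
We give a short computer-free proof of Galkin's classification of smooth Fano threefolds with a small toric degeneration.
\end{abstract}

\section*{Introduction}

Motivated by mirror symmetry, Batyrev asked which non-toric smooth Fano threefolds degenerate to toric Fano threefolds with ordinary double points \cite[Question 3.9]{Ba}. Galkin \cite{Ga} showed that exactly 44 families do.

His proof starts from the list of the 100 toric Fano threefolds with at most nodes, extracted by computer from the Kreuzer--Skarke classification \cite{KS}. A second program finds the invariants of the 82 singular ones, and these are compared with the tables of Mori and Mukai \cite{MM}. The same 100 varieties were classified by Nill \cite[Theorem 4.2]{Ni}, and they are part of Kasprzyk's computer-assisted classification \cite{Ka}.

The proof given here uses none of these lists of toric varieties. Its main point is that three vertices of the polytope of a nodal toric Fano threefold have determinant at most 2 in absolute value. This places every such polytope in a single one, the rhombic dodecahedron (Theorem~\ref{thm:dodec}). The twelve cases with at most three missing vertices that matter, together with one inequality, then exclude all the families that have to be excluded. Of the 44 families that remain, 38 are obtained by blowing up vertices and edges of the coordinate tetrahedron in $\PP^3$, and their invariants are read off a graph on four vertices. The other six are given by equations.

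Several ingredients are borrowed. Recognizing a smoothing by its numerical invariants, including the discriminant $d$, is Galkin's method. Proposition~\ref{prop:smoothing} is a special case of known results \cite{Fr,Na,JR,Ga}. Reduction modulo 2 and the bound of 14 vertices, attained by the rhombic dodecahedron, are in \cite[Section 6]{Ni}. Lemma~\ref{lem:degree} is a form of the well-known ``24'' identity (see \cite{GHS}, and compare \cite[Section 8]{CHNP}). Projections from invariant points and curves were used to connect toric degenerations in \cite{CKP,KKPS}. We have not found Theorem~\ref{thm:dodec} in the literature.

\tableofcontents

\section{A statement of the main result.}\label{sec:claim}

All varieties are complex.

\begin{mydef}[\cite{Ba,Ga}]
A \emph{degeneration} is a flat projective morphism $\pi:\XX\to\Delta$ from a connected complex manifold to a disc, with smooth fibers $X_t$ for $t\neq0$. It is \emph{small} if $X_0$ has at most Gorenstein terminal singularities and $\Pic(\XX)\to\Pic(X_t)$ is bijective for every $t$. A family of smooth Fano threefolds \emph{has a small toric degeneration} if one of its members is a fiber $X_t$, $t\ne0$, of a small degeneration whose central fiber is a toric Fano threefold.
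\end{mydef}

\begin{mydef}
For a Gorenstein Fano threefold $X$ put $\rho=\rk\Pic(X)$ and $\deg=(-K_X)^3$. Let $d$ be the determinant of the bilinear form $-K_X\cdot D\cdot D'$ in a basis of $\Pic(X)$. For a smooth Fano threefold put $b=h^{1,2}$; its topological Euler number is $\chi=2+2\rho-2b$.
\end{mydef}

We write $Q$ for the quadric, $B_4$ and $B_5$ for the del Pezzo threefolds of degrees 4 and 5, and $V_{22}$ for the family with $\rho=1$ and $\deg=22$. The family with Picard number $\rho$ and number $n$ in \cite{MM} is $V_{\rho.n}$; the one added in the erratum is $V_{4.13}$.

\begin{thm}[Galkin]\label{thm:main}
A family of non-toric smooth Fano threefolds has a small toric degeneration if and only if it is one of the following:
\begin{enumerate}
\item $Q$, $B_4$, $B_5$, $V_{22}$;
\item $V_{2.n}$ with $n=12$, $n=17$ or $19\leq n\leq32$;
\item $V_{3.n}$ with $n=7$ or $10\leq n\leq24$;
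\item $V_{4.n}$ with $1\leq n\leq8$.
\end{enumerate}
For each of them, Corollary~\ref{cor:all} gives all the toric varieties that occur as central fibers.
\end{thm}

Let $N$ be the lattice generated by $u_1,\dots,u_4$ with the single relation $u_1+u_2+u_3+u_4=0$. For a nonempty proper subset $S\subset\{1,2,3,4\}$ put $u_S=\sum_{i\in S}u_i$. We write $u_{ij}$, $u_{ijk}$ for short, so that $u_{123}=-u_4$ and $u_{12}=-u_{34}$. Let $B$ be the set of these 14 vectors. They are exactly the nonzero lattice points of the rhombic dodecahedron
\begin{equation}\label{eq:dodec}
\Bigl\{\sum\lambda_iu_i:\ |\lambda_i-\lambda_j|\leq1\text{ for all }i,j\Bigr\}.
\end{equation}
Each $u_S$ is a vertex of it, cut out by the equations $\lambda_i-\lambda_j=1$ for $i\in S$, $j\notin S$. A linearly independent triple of vectors of type $u_{ij}$ is of one of two kinds:
\[
u_{ij}+u_{ik}+u_{il}=2u_i,\qquad u_{ij}+u_{ik}+u_{jk}=2u_{ijk}.
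\]

\begin{mydef}
A subset $A\subset B$ is \emph{admissible} if $0$ is interior to $\conv(A)$ and, whenever $A$ contains three linearly independent vectors of type $u_{ij}$, it contains their half-sum. We denote by $X_A$ the toric variety of the fan over the faces of $\conv(A)$.
\end{mydef}

\begin{thm}\label{thm:dodec}
The toric Fano threefolds with at most Gorenstein terminal singularities are exactly the varieties $X_A$ with $A$ admissible.
\end{thm}

\section{A proof of the two theorems.}\label{sec:proof}

\subsection*{An outline of the proof}
Let $X$ be a toric Fano threefold with at most Gorenstein terminal singularities, and let $P$ be its polytope.
\begin{description}
\item[(i)] $X$ has a small smoothing, whose invariants are determined by $P$.
\item[(ii)] A bound on determinants places $P$ in the rhombic dodecahedron.
\item[(iii)] If $\deg\leq26$, then at most three of the 14 vertices are missing, which leaves twelve cases.
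\item[(iv)] In higher degree only two families have to be excluded, and both violate one inequality.
\item[(v)] Each of the 44 families is realized by an example.
\end{description}

We use the standard toric dictionary \cite{CLS,Ni}. The varieties $X$ correspond to the three-dimensional lattice polytopes $P\subset N_\RR$ which contain $0$ in the interior and have two properties:
\begin{description}
\item[(T)] the only lattice points of $P$ are $0$ and the vertices;
\item[(G)] every facet lies in a plane $\ell=1$, where $\ell$ is an integral linear form (a \emph{facet form}).
\end{description}
A facet is a triangle or a parallelogram, and the corresponding fixed point of $X$ is smooth or a node respectively. An invariant divisor is Cartier if and only if its coefficients satisfy $c_x+c_y=c_z+c_w$ for each parallelogram facet $x+y=z+w$.

Let $P$ have $v$ vertices, $e$ edges, $\tau$ triangles and $p$ parallelograms. Euler's formula and $2e=3\tau+4p$ give
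\begin{equation}\label{eq:euler}
\tau=2v-4-2p,\qquad e=2v-4+\tau/2.
\end{equation}
The dual polytope $P^\circ=\{\ell:\ \ell\leq1\text{ on }P\}$ is, up to sign, the polytope of $-K_X$. A \emph{root} is a lattice point in the relative interior of a facet of $P^\circ$. In other words, it is an integral form which equals 1 at one vertex of $P$ and is nonpositive at the others. Let $R$ be the number of roots.

\begin{prop}\label{prop:smoothing}
There is a degeneration with central fiber $X$. Over a smaller disc, every such degeneration is small and has Fano fibers. If a smooth Fano threefold $Y$ has a small degeneration to $X$, then $X$ and $Y$ have the same $\rho$, $\deg$ and $d$, and
\[
\chi(Y)=\tau,\qquad b(Y)=\rho+p-v+3.
\]
\end{prop}

\begin{proof}
By Bott--Steenbrink--Danilov vanishing \cite[Theorem 9.3.1]{CLS}, an ample twist of a sheaf of reflexive differentials on $X$ has no higher cohomology. Applied to $T_X=\Omega^{[2]}_X(-K_X)$, this gives $H^2(X,T_X)=0$. Hence the Kuranishi space of $X$ is smooth over the product of the Kuranishi spaces of the nodes (\cite{Fr}, \cite[Proposition 2.3]{Pe}). Choose a disc in it which induces $xy-zw=t$ at every node. After shrinking the disc, the total space and the fibers over $t\neq0$ are smooth and $-K_\XX$ is relatively ample. This is a degeneration.

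Now take any degeneration to $X$, over a disc so small that the fibers are Fano and $\XX$ retracts to $X$. The critical points of $\pi$ are the $p$ nodes, and they are nondegenerate. So $\XX$ is homotopy equivalent to $X_t$, $t\ne0$, with $p$ four-dimensional cells attached. Therefore
\[
H^2(X,\ZZ)=H^2(\XX,\ZZ)=H^2(X_t,\ZZ),\qquad\chi(X_t)=\chi(X)-p=\tau.
\]
The higher cohomology of $\OO$ vanishes on every fiber, and hence on $\XX$. So these three groups are the Picard groups, and the degeneration is small.

Finally, $K_\XX$ restricts to the canonical class of each fiber, and intersection numbers are constant in a flat family. Thus a small degeneration preserves $\rho$, $\deg$ and $d$. All smooth fibers are diffeomorphic, so $\chi(Y)=\tau$, and \eqref{eq:euler} gives $b(Y)$.
\end{proof}

\begin{lem}\label{lem:degree}
We have $e\leq24$ and $\deg=48-2v+2R$.
\end{lem}

\begin{proof}
Cutting each parallelogram along a diagonal gives a small toric resolution of $X$. On it $c_2$ is the sum of the invariant curves, and $-K\cdot c_2=24$ by Riemann--Roch. The exceptional curves have anticanonical degree 0, and the degrees of the others are the lattice lengths of the $e$ edges of $P^\circ$. So these lengths add up to 24, and $e\leq24$.

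Counting on vertices, edges and facets, we find
\[
k=(\tau+p)+(24-e)+R=26-v+R
\]
lattice points on the boundary of $P^\circ$. A triangulation of the boundary using all of them has $2k-4$ triangles, each spanning a unimodular simplex with $0$. Hence $\deg=2k-4$.
\end{proof}

\begin{lem}\label{lem:det}
\begin{enumerate}
\item No vertex of $P$ lies in $2N$. Two distinct vertices congruent modulo $2N$ are opposite.
\item Let $a_1,a_2,a_3$ be linearly independent vertices which are not a basis of $N$. Then they generate a sublattice of index 2, and $\frac12(a_1+a_2+a_3)$ is a vertex.
\end{enumerate}
\end{lem}

\begin{proof}
For the first claim, apply (T) to half of the vertex, or to the midpoint of the two vertices.

For the second, let $\Pi$ be the set of nonzero lattice points $x=\sum\alpha_ia_i$ with $0\leq\alpha_i<1$, and put $\sigma(x)=\sum\alpha_i$. We have $\sigma(x)>1$, since otherwise $x$ would lie in $\conv(0,a_1,a_2,a_3)$ and violate (T). Let $x'\in\Pi$ be congruent to $-x$ modulo the sublattice. Then $\sigma(x)+\sigma(x')\leq3$, so
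\[
1<\sigma(x)<2.
\]
The value of a facet form at $x$ is an integer not exceeding $\sigma(x)$, hence is at most 1. Thus $x\in P$, and by (T) every point of $\Pi$ is a vertex.

Exchanging $x$ and $x'$ if necessary, assume $\sigma(x)\leq3/2$. Write $2x=y+z$, where $y\in\Pi\cup\{0\}$ and $z$ is a sum of $k$ distinct vectors $a_i$. If $y\neq0$, then $k=2\sigma(x)-\sigma(y)$ lies strictly between 0 and 2. So $k=1$ and the vertex $x$ is the midpoint of two distinct vertices, which is absurd. Hence $y=0$ and $k=2\sigma(x)>2$, that is, $x=x'=\frac12(a_1+a_2+a_3)$. So $\Pi$ consists of this one point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dodec}]
Let $P$ satisfy (T) and (G). It is enough to choose generators $u_1,\dots,u_4$ with sum zero so that all vertices lie in $B$; admissibility then follows from Lemma~\ref{lem:det}(2). There are three cases.

\emph{Case 1: some vertices $a_1,a_2,a_3$ have determinant $\pm2$.} Put $u_4=\frac12(a_1+a_2+a_3)$ and $u_i=a_i-u_4$ for $i\leq3$. These vectors generate $N$ and have sum zero, and $a_i=u_{i4}$. Let $x=\sum\alpha_ia_i$ be a vertex. Cramer's rule and Lemma~\ref{lem:det}(2) give $|\alpha_i|\leq1$. So either all $\alpha_i$ are $\pm\frac12$, or all are integers. In the first event $x$ is one of the eight vectors $\pm u_j$. In the second, since $a_1+a_2+a_3\in2N$, the vertex $x$ is congruent modulo $2N$ to $0$ or to some $a_i$. Then $x=\pm a_i$ by Lemma~\ref{lem:det}(1).

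In the other two cases all determinants of vertices are $0$ or $\pm1$.

\emph{Case 2: there are four vertices of which any three are independent.} By Cramer's rule they have sum zero after suitable changes of sign; call the resulting vectors $u_1,\dots,u_4$. For a vertex $x=\sum\lambda_iu_i$ and distinct $i,j,k,l$ we have $|\lambda_i-\lambda_j|=|\det(x,u_k,u_l)|\leq1$. So $x\in B$ by \eqref{eq:dodec}.

\emph{Case 3: there are no such four vertices.} Choose a basis $a_1,a_2,a_3$ of vertices. Every vertex has coordinates $0,\pm1$, and at least one coordinate is zero. Vertices $\pm a_i\pm a_j$ and $\pm a_i\pm a_k$ cannot both occur, since with $a_j$ and $a_k$ they would give Case 2. Vertices $\pm(a_i+a_j)$ and $\pm(a_i-a_j)$ cannot both occur, by Lemma~\ref{lem:det}(1). So, after permuting the basis and changing signs, all vertices are among $\pm a_1$, $\pm a_2$, $\pm a_3$, $\pm(a_1+a_2)$. Take $u_i=a_i$ for $i\leq3$.

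Conversely, let $A$ be admissible. Then $\conv(A)$ has vertex set $A$ and satisfies (T), because \eqref{eq:dodec} satisfies (T). Take three vertices of a facet; they are linearly independent. They are not all of type $u_{ij}$, for then their centroid would be $\frac23$ of a point of $A$, hence interior. So one of them is $\pm u_i$. Modulo $u_i$ the other two become $\pm u_j$ and $\pm u_k$ with $i,j,k$ distinct. Thus the three vertices form a basis of $N$, which gives (G).
\end{proof}

\begin{mydef}
A \emph{marked graph} is a graph on $\{1,2,3,4\}$, with edge set $\Gamma$, together with a set $I$ of \emph{marked} vertices containing all vertices of valence 3. We write $X(\Gamma,I)=X_A$ for
\[
A=\{u_{123},u_{124},u_{134},u_{234}\}\cup\{u_{ij}:ij\in\Gamma\}\cup\{u_i:i\in I\}.
\]
These are exactly the admissible sets containing all four vectors $u_{ijk}$.
\end{mydef}

\begin{cor}\label{cor:low}
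If $\deg\leq26$, then $X\cong X(\Gamma,I)$ for one of the twelve marked graphs with an asterisk in Table~\ref{tab:graphs}.
\end{cor}

\begin{proof}
Write $X=X_A$. By Lemma~\ref{lem:degree} we have $v\geq11$, so at most three points of $B$ are missing from $A$.

Suppose that some $u_i$ and some $-u_j$ are both missing. By admissibility some $u_{ik}$ and some $-u_{jl}$ are missing too, and these two must coincide. So $i,j,k,l$ are distinct and $v=11$. The form $\lambda_i-\lambda_j$ is positive on $B$ only at $u_i$, $u_{ik}$, $u_{il}$ and $u_{ikl}=-u_j$. Of these only $u_{il}$ lies in $A$, so this form is a root. Then $\deg\geq28$, a contradiction.

Hence $A$ or $-A$ contains all four $u_{ijk}$, and $X\cong X(\Gamma,I)$ with $|\Gamma|+|I|\geq7$. Up to relabeling the possibilities are:
\begin{itemize}
\item all six edges, with $I=1234$;
\item all edges but $34$, with $I=12$, $123$ or $1234$;
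\item the square $12,23,34,14$, with $I=123$ or $1234$;
\item the graph $12,13,14,23$, with $I=123$, $124$ or $1234$;
\item the star, the triangle or the path with three edges, with $I=1234$.\qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{lem:high}
If $\tau\geq12$, then $\deg\geq24+\tau/2$.
\end{lem}

\begin{proof}
A convex lattice polygon has at most four sides if it has no interior lattice point, and at most six if it has exactly one \cite{Ra}. By \eqref{eq:euler}, the $v$ facets of $P^\circ$ have $2e=4v+\tau-8\geq4v+4$ sides in total. So $R\geq2$. The inequality $e\leq24$ reads $2v\leq28-\tau/2$, and Lemma~\ref{lem:degree} gives the claim.
\end{proof}

From the classification of smooth Fano threefolds we need the following facts.

\begin{thm}[\cite{MM}, {\cite[Chapter 12]{IP}}]\label{thm:MM}
\begin{enumerate}
\item The 44 families of Theorem~\ref{thm:main} have the triples $(\rho,\deg,b)$ shown in Tables~\ref{tab:graphs} and~\ref{tab:six}, and no other family has any of these triples. The groups of families with a common triple are
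\begin{gather*}
\{V_{2.22},V_{2.24}\},\quad\{V_{2.30},V_{2.31}\},\quad\{V_{3.17},V_{3.18}\},\\
\{V_{3.19},V_{3.20},V_{3.21}\},\quad\{V_{3.23},V_{3.24}\},\quad\{V_{4.4},V_{4.5}\}.
\end{gather*}
\item The only other non-toric families with $\deg>26$ are $V_{5.1}$ and the product of $\PP^1$ with the quintic del Pezzo surface. Their triples are $(5,28,0)$ and $(6,30,0)$.
\item The families $V_{2.29}$, $V_{2.30}$, $V_{2.31}$, $V_{3.22}$, $V_{4.8}$ are the blowups of, respectively, a conic on $Q$, a conic in $\PP^3$, a line on $Q$, a conic in a fiber of $\PP^1\times\PP^2\to\PP^1$, and a curve of tridegree $(0,1,1)$ in $(\PP^1)^3$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a non-toric smooth Fano threefold $Y$ has a small degeneration to $X$. If $\deg\leq26$, then by Proposition~\ref{prop:smoothing} and Corollary~\ref{cor:low} the triple of $Y$ occurs in Table~\ref{tab:graphs}. So $Y$ is on the list, by Theorem~\ref{thm:MM}(1). If $\deg>26$ and $Y$ is not on the list, then $(\deg,\tau)=(28,12)$ or $(30,14)$ by Theorem~\ref{thm:MM}(2). Both contradict Lemma~\ref{lem:high}.

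Conversely, Proposition~\ref{prop:six} constructs degenerations of six of the families, among them $V_{2.30}$ and $V_{2.31}$. For the other 38, smooth the varieties of Table~\ref{tab:graphs} by Proposition~\ref{prop:smoothing}. This realizes every family which is determined by its triple. For each of the five remaining groups, the table has as many rows with that triple as the group has families, and these rows have pairwise different $d$. Since $d$ is constant in a family, every family of the group is realized.
\end{proof}

\section{Computation of invariants}\label{sec:computation}

In this section $X=X(\Gamma,I)$, and $i,j,k,l$ are distinct indices. As $v=4+|\Gamma|+|I|$, the smoothing of $X$ has
\begin{equation}\label{eq:inv}
\deg=40-2|\Gamma|-2|I|+2R,\qquad b=\rho+p-1-|\Gamma|-|I|.
\end{equation}
It remains to find $R$, $p$, $\rho$ and $d$.

Regard the $u_{ijk}$ as the rays of $\PP^3$, with $u_{ijk}$ corresponding to the plane through the coordinate points $o_i,o_j,o_k$. Blow up the points $o_i$ for $i\in I$. Then blow up, in any order, the proper transforms of the lines $o_io_j$ for $ij\in\Gamma$. This adds the rays $u_i$ and $u_{ij}$, so the resulting smooth toric variety $Z$ has the same rays as $X$. Hence an element of $\Cl(X)=\Pic(Z)$ is uniquely written as
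\[
D=nH-\sum_{i\in I}m_iE_i-\sum_{ij\in\Gamma}m_{ij}E_{ij},
\]
where $H$ is the pullback of a plane and $E_S$ is the divisor of the ray $u_S$.

\begin{prop}\label{prop:rules}
\begin{enumerate}
\item An unmarked vertex of the graph contributes 3 to $R$ if it is isolated, and 1 if it has valence one. There are no other contributions.
\item The nodes of $X$, and the conditions for $D$ to be Cartier at them, are as follows:
\[
\begin{array}{ll}
\text{one for each pair of edges $ij,ik$ with $i\in I$:}&m_i=m_{ij}+m_{ik};\\
\text{one for each pair of edges $ij,ik$ with $i\notin I$:}&m_{ij}=m_{ik};\\
\text{one for each pair $i,j\in I$ with $ij\notin\Gamma$:}&n=m_i+m_j.
\end{array}
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) The values of a root at the four vertices $u_{ijk}$ add up to zero, so they are $1,-1,0,0$ in some order. Thus a root has the form $\lambda_i-\lambda_j$. On $B$ this form is positive at $u_i,u_{ik},u_{il},u_{ikl}$. So it is a root exactly when $i$ is unmarked and has no neighbor other than $j$.

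(2) Four distinct vertices with $x+y=z+w$ span a facet if and only if some facet form equals 2 at $x+y$, that is, if and only if $x+y\notin A\cup\{0\}$.

To find these relations in $B$, use $u_S+u_T=u_{S\cap T}+u_{S\cup T}$, with $u_\varnothing=u_{1234}=0$. If both terms on the right are nonzero, the sum determines $S\cap T$ and $S\cup T$. It then has two expressions only in the case
\[
u_{ij}+u_{ik}=u_i+u_{ijk},
\]
and this sum is not in $B$. Otherwise the sum lies in $B\cup\{0\}$. The sums $0$ and $u_{ijk}$ give no facet, which leaves
\[
u_{ij}+u_{ikl}=u_{ik}+u_{ijl}\ (=u_i),\qquad u_i+u_j=u_{ijk}+u_{ijl}\ (=u_{ij}).
\]
These are the three types in the statement. Substituting $H=\sum_{4\notin S}E_S$ gives the three Cartier conditions.
\end{proof}

\begin{prop}\label{prop:form}
For $D\in\Pic(X)$ we have
\[
-K_X\cdot D^2=4n^2-2n\sum_{ij\in\Gamma}m_{ij}-2\sum_{S\in I\cup\Gamma}m_S^2+2\sum m_Sm_T.
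\]
The last sum runs over the pairs $\{i,ij\}$ with $i\in I$, $ij\in\Gamma$, and the pairs of edges $\{ij,ik\}$ with $i\notin I$.
\end{prop}

\begin{proof}
We first check that $-K_Z=4H-2\sum E_i-\sum E_{ij}$ has no base points over the chart $x_i\neq0$ around $o_i$. Among its sections are the quartics $x_i^2g$, where the quadric $g$ contains the lines of $\Gamma$ through $o_i$, and is singular at $o_i$ if $i\in I$. If $i\notin I$, there are at most two such lines. The quadrics generate their ideal $(1)$, $(x,y)$ or $(x,yz)$, whose inverse image on $Z$ is the ideal of $\sum_jE_{ij}$. If $i\in I$, the quadrics are the cones over the conics through at most three coordinate points. After $o_i$ is blown up, they cut out the disjoint proper transforms of the lines scheme-theoretically. In both cases no base point remains on $Z$.

Since $Z$ and $X$ have the same rays, it follows that $Z\to X$ is a small crepant resolution. So we may compute $D^2$ on a general $F\in|-K_Z|$, which is a smooth K3 surface. The divisors $E_i$ and $E_{ij}$ are not contracted, so by Bertini they cut out smooth irreducible curves on $F$. These are a conic and a section over the line $o_io_j$ respectively. They are rational, hence have square $-2$. On $F$ we also have $H^2=4$, $H\cdot E_i=0$ and $H\cdot E_{ij}=1$. Two exceptional divisors meet exactly for the pairs in the statement. They meet along a fiber of the blowup of a line, and $F$ meets such a fiber once.
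\end{proof}

\begin{ex}
Let $\Gamma=\{12,13,23\}$ and $I=\{1,4\}$. Then $R=0$, and there are four nodes, with the conditions
\[
m_1=m_{12}+m_{13},\qquad m_{12}=m_{23},\qquad m_{13}=m_{23},\qquad n=m_1+m_4.
\]
So $x=m_{12}$ and $y=m_4$ are coordinates on $\Pic(X)$, and $(\rho,\deg,b)=(2,30,0)$ by \eqref{eq:inv}. Substituting $n=2x+y$ and $m_1=2x$ in Proposition~\ref{prop:form} gives $2x^2+10xy+2y^2$. Hence $d=4-25=-21$.
\end{ex}

The discriminant is needed in eleven rows of Table~\ref{tab:graphs}. The same substitution gives the following forms $q=-K_X\cdot D^2$, where $x,y,z,w$ are the coordinates on $\Pic(X)$ in the order shown in that table.
\[
\begin{array}{l@{\qquad}l}
q_{2.22}=-2x^2-4xy+10y^2,&d=-24;\\
q_{2.24}=2x^2+10xy+2y^2,&d=-21;\\[3pt]
q_{3.17}=4xy+6xz+6yz+2z^2,&d=28;\\
q_{3.18}=4x^2-2xy-4xz-2y^2-2z^2,&d=26;\\[3pt]
q_{3.19}=4x^2-4xy-2y^2-2z^2,&d=24;\\
q_{3.20}=2x^2+8xy+2y^2-2xz-2yz-2z^2,&d=28;\\
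q_{3.21}=8xy+2y^2+2xz-2yz-2z^2,&d=22;\\[3pt]
q_{3.23}=4x^2-4xy-2y^2+2yz-2z^2,&d=20;\\
q_{3.24}=2x^2+8xy+2y^2-2yz-2z^2,&d=22;\\[3pt]
q_{4.4}=q_{3.18}+2yw-2w^2,&d=-40;\\
q_{4.5}=q_{3.21}-2xw-2w^2,&d=-39.
\end{array}
\]

\section{The description of the degenerations}\label{sec:answer}

Each row of Table~\ref{tab:graphs} is checked as in the example. Proposition~\ref{prop:rules} gives $R$, $p$ and the equations of $\Pic(X)$. The sixth column lists variables which freely parametrize the integral solutions, and $\rho$ is their number. Then \eqref{eq:inv} gives $\deg$ and $b$. An asterisk means that $|\Gamma|+|I|\geq7$.

\begin{rem}
Within a group of families with a common triple, the names are assigned according to the known values of $d$, quoted in \cite[Table 1]{Ga}. The proof of Theorem~\ref{thm:main} uses only that our values are different.
\end{rem}

{\small
\begin{longtable}{|l||l|l|c|c|l||c|c|c|c|}
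\caption{Degenerations given by marked graphs}\label{tab:graphs}\\
\hline
$Y$&$\Gamma$&$I$&$R$&$p$&coordinates on $\Pic$&$\rho$&$\deg$&$b$&$d$\\ \hline
\endfirsthead
\hline
$Y$&$\Gamma$&$I$&$R$&$p$&coordinates on $\Pic$&$\rho$&$\deg$&$b$&$d$\\ \hline
\endhead
\hline
\endfoot
$V_{22}$ $*$&12, 13, 14, 23, 24&1234&0&9&$m_{12}$&1&22&0&\\
$B_4$&$\varnothing$&1234&0&6&$m_1$&1&32&2&\\
$B_5$&$\varnothing$&123&3&3&$m_1$&1&40&0&\\ \hline
$V_{2.12}$ $*$&all six edges&1234&0&12&$n,m_{12}$&2&20&3&\\
$V_{2.17}$ $*$&12, 13, 14, 23, 24&123&0&8&$n,m_{12}$&2&24&1&\\
$V_{2.19}$ $*$&12, 13, 14, 23, 24&12&0&8&$n,m_{12}$&2&26&2&\\
$V_{2.20}$ $*$&12, 13, 14&1234&0&6&$m_{12},m_2$&2&26&0&\\
$V_{2.20}$ $*$&12, 13, 23&1234&0&6&$m_{12},m_4$&2&26&0&\\
$V_{2.20}$ $*$&12, 13, 14, 23&124&0&6&$m_{12},m_4$&2&26&0&\\
$V_{2.21}$&12, 13&1234&0&5&$m_{12},m_{13}$&2&28&0&\\
$V_{2.22}$&12, 13&234&0&4&$m_{12},m_2$&2&30&0&$-24$\\
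$V_{2.23}$&12&1234&0&5&$m_{12},m_1$&2&30&1&\\
$V_{2.24}$&12, 13, 23&14&0&4&$m_{12},m_4$&2&30&0&$-21$\\
$V_{2.25}$&12, 23, 34, 14&$\varnothing$&0&4&$n,m_{12}$&2&32&1&\\
$V_{2.26}$&12&134&1&3&$m_{12},m_1$&2&34&0&\\
$V_{2.27}$&12, 23, 34&$\varnothing$&2&2&$n,m_{12}$&2&38&0&\\
$V_{2.28}$&12, 13, 23&$\varnothing$&3&3&$n,m_{12}$&2&40&1&\\
$V_{2.32}$&$\varnothing$&12&6&1&$m_1,m_2$&2&48&0&\\ \hline
$V_{3.7}$ $*$&12, 13, 14, 23&1234&0&7&$m_{12},m_{23},m_4$&3&24&1&\\
$V_{3.10}$ $*$&12, 23, 34&1234&0&5&$m_{12},m_{23},m_{34}$&3&26&0&\\
$V_{3.10}$ $*$&12, 23, 34, 14&123&0&5&$m_{12},m_{23},m_{34}$&3&26&0&\\
$V_{3.11}$&12, 13, 23&124&0&5&$m_{12},m_{13},m_4$&3&28&1&\\
$V_{3.12}$ $*$&12, 13, 14, 23&123&1&5&$n,m_{12},m_{23}$&3&28&0&\\
$V_{3.13}$&12, 23, 34&14&0&3&$m_{12},m_1,m_4$&3&30&0&\\
$V_{3.14}$&12, 13, 23&4&0&3&$n,m_{12},m_4$&3&32&1&\\
$V_{3.15}$&12, 23, 34&13&1&3&$m_{12},m_{34},m_1$&3&32&0&\\
$V_{3.16}$&12, 23, 34&1&1&2&$n,m_{12},m_1$&3&34&0&\\
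$V_{3.17}$&12, 13&14&2&2&$m_{12},m_{13},m_4$&3&36&0&28\\
$V_{3.18}$&12, 23, 34&2&2&2&$n,m_{12},m_{23}$&3&36&0&26\\
$V_{3.19}$&12, 13&4&2&1&$n,m_{12},m_4$&3&38&0&24\\
$V_{3.20}$&12&34&2&1&$m_3,m_4,m_{12}$&3&38&0&28\\
$V_{3.21}$&12&123&3&2&$m_1,m_3,m_{12}$&3&38&0&22\\
$V_{3.23}$&12, 13&2&4&1&$n,m_{12},m_2$&3&42&0&20\\
$V_{3.24}$&12&13&4&1&$m_1,m_3,m_{12}$&3&42&0&22\\ \hline
$V_{4.1}$ $*$&12, 23, 34, 14&1234&0&6&$m_{12},m_{23},m_{34},m_{14}$&4&24&1&\\
$V_{4.2}$&12, 34&1234&0&4&$m_1,m_3,m_{12},m_{34}$&4&28&1&\\
$V_{4.3}$&12, 23, 34&123&1&3&$m_{12},m_{23},m_{34},m_1$&4&30&0&\\
$V_{4.4}$&12, 23, 34&12&1&2&$n,m_{12},m_{23},m_1$&4&32&0&$-40$\\
$V_{4.5}$&12, 34&123&1&2&$m_1,m_3,m_{12},m_{34}$&4&32&0&$-39$\\
$V_{4.6}$&12, 23, 34&23&2&2&$n,m_{12},m_{23},m_{34}$&4&34&0&\\
$V_{4.7}$&12, 34&13&2&1&$m_1,m_3,m_{12},m_{34}$&4&36&0&\\
\end{longtable}}

For the remaining six families we degenerate a quadric to a cone and a conic to a pair of lines. Let $Q_t\subset\PP^4$ be the quadric $x_0x_1-x_2x_3=tx_4^2$. On a product, $x_i$, $y_i$, $z_i$ denote coordinates on the successive factors.

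{\small
\begin{longtable}{|l||l|l|l||c|c|c|c|}
\caption{Degenerations given by equations}\label{tab:six}\\
\hline
$Y$&$T_t$&$C_t\subset T_t$&$L$&$\rho$&$\deg$&$b$&$d$\\ \hline
$Q$&$Q_t$&$\varnothing$&$\OO$&1&54&0&\\
$V_{2.29}$&$Q_t$&$x_4=0,\ x_0=tx_1$&$\OO(1)$&2&40&0&\\
$V_{2.30}$&$\PP^3$&$x_3=0,\ x_0x_1=tx_2^2$&$\OO(2)$&2&46&0&$-12$\\
$V_{2.31}$&$Q_t$&$x_0=x_2=x_4=0$&$\OO(1)$&2&46&0&$-13$\\
$V_{3.22}$&$\PP^1\times\PP^2$&$x_0=0,\ y_0y_1=ty_2^2$&$\OO(1,2)$&3&40&0&\\
$V_{4.8}$&$(\PP^1)^3$&$x_0=0,\ y_0z_0=ty_1z_1$&$\OO(1,1,1)$&4&38&0&\\ \hline
\end{longtable}}

\begin{prop}\label{prop:six}
In each row of Table~\ref{tab:six}, the blowups of $T_t$ along $C_t$, for $t$ in a small disc, form a small toric degeneration of $Y$.
\end{prop}

\begin{proof}
The $T_t$ form a smooth fourfold. The $C_t$, when nonempty, form a smooth surface in it, flat over the disc and missing the vertex of $Q_0$. So the blowup of this surface is a smooth fourfold whose fibers are the blowups of the $T_t$. For $t\neq0$ they belong to the family $Y$, by Theorem~\ref{thm:MM}(3).

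The variety $T_0$ is toric and $C_0$ is invariant. This curve is smooth except for at most one point with local ideal $(x,yz)$, over which the blowup has a single node $xs=yz$. So the central fiber is toric and nodal. The ideal of $C_0$ twisted by $L$ is globally generated. Hence, if $E$ is the exceptional divisor, $L-E$ embeds the central fiber in the product of $T_0$ and a projective space. As $-K_{T_0}-L$ is ample on $T_0$, the anticanonical class $(-K_{T_0}-L)+(L-E)$ is ample. The degeneration is small by Proposition~\ref{prop:smoothing}.
\end{proof}

The two discriminants in Table~\ref{tab:six} are those of the forms $4x^2+4xy-2y^2$ and $6x^2+2xy-2y^2$, written in the basis given by a hyperplane section and $E$.

\begin{cor}\label{cor:all}
Let $Y$ be a family from Theorem~\ref{thm:main}. For an admissible set $A$, consider the relations $x+y=z+w$ between four distinct points of $A$ with $x+y\notin A\cup\{0\}$. Let $p$ be their number and $r$ their rank. The central fibers of the small toric degenerations of $Y$ are exactly the varieties $X_A$ with
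\[
|A|-3-r=\rho(Y),\qquad48-2|A|+2R=\deg(Y),\qquad p-r=b(Y),
\]
and, if the tables give a value of $d$ for $Y$, with $d(X_A)=d(Y)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:dodec} every central fiber is some $X_A$. As in the proof of Proposition~\ref{prop:rules}, the relations considered are the parallelogram facets, so $\rho(X_A)=|A|-3-r$. By Proposition~\ref{prop:smoothing} and Lemma~\ref{lem:degree}, the variety $X_A$ has a small smoothing, and the left-hand sides are the invariants of any such smoothing. By Theorem~\ref{thm:MM}(1) and the values of $d$ in the tables, these invariants single out $Y$.
\end{proof}

\begin{rem}
Different admissible sets may give isomorphic varieties, and nothing above requires sorting them into isomorphism classes. In particular, we neither use nor reproduce the multiplicities in \cite[Table 2]{Ga}, which as printed add up to 78 rather than 82. For example, that table has one degeneration of $V_{3.11}$, whereas both
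\[
(\Gamma,I)=(\{12,13,23\},\{1,2,4\})\quad\text{and}\quad(\{12,13,14,23\},\{1,4\})
\]
give $(\rho,\deg,b)=(3,28,1)$. Their polytopes are not isomorphic: the first has one triple of vertices of determinant $\pm2$, and the second has two. This does not affect the list of families.
\end{rem}

\end{document}
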